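\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{mathabx}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\C}{\mathcal{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Dom}{\mathfrak{S}}
\newcommand{\mcg}{\operatorname{MCG}}
\newcommand{\base}{\operatorname{base}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\nest}{\sqsubseteq}
\newcommand{\propnest}{\sqsubsetneq}
\newcommand{\trans}{\pitchfork}

\title{A Short Proof of Hierarchical Hyperbolicity for Extensions of Multicurve Stabilizers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
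\maketitle

\begin{abstract}
\noindent Let $S$ be a closed orientable surface of genus at least 2. Russell proved that the $\pi_1(S)$-extension of the stabilizer of a multicurve on $S$ is a hierarchically hyperbolic group. We give a short proof of this theorem that checks the axioms directly, with no combinatorial HHS and no combination theorem. It rests on one observation about how subsurface projections vary along the Bass--Serre tree dual to the multicurve.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $S$ be a closed orientable surface of genus at least 2 and let $z\in S$. Forgetting $z$ gives the Birman exact sequence
\[1\to\pi_1(S)\to\mcg(S;z)\to\mcg(S)\to1,\]
so the preimage of any subgroup $G<\mcg(S)$ is a $\pi_1(S)$-extension of $G$. These extensions are the fundamental groups of $S$-bundles with injective monodromy, and one would like to read their geometry from $G$.

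By work of Farb and Mosher \cite{FM02} and Hamenst\"adt \cite{Ham}, the extension is Gromov hyperbolic exactly when $G$ is convex cocompact. For subgroups that deserve to be called geometrically finite, the expected substitute is hierarchical hyperbolicity, the axiomatization of the Masur--Minsky theory due to Behrstock, Hagen, and Sisto \cite{BHS17,BHS19}. Dowdall, Durham, Leininger, and Sisto confirmed this for lattice Veech groups and asked about other candidates \cite{DDLS}. Russell settled the case of multicurve stabilizers.

\begin{thm}[Russell {\cite[Theorem 1.1]{Rus}}]\label{thm:main}
Let $S$ be a closed orientable surface of genus at least 2, and let $G_\alpha<\mcg(S)$ be the stabilizer of a multicurve $\alpha$. The preimage $E_\alpha$ of $G_\alpha$ in $\mcg(S;z)$ is a hierarchically hyperbolic group.
\end{thm}

The purpose of this paper is to give a simpler proof. The proof also describes the structure. Write $S^z$ for $S$ with $z$ marked, and call a curve on $S^z$ \emph{admissible} if it can be made disjoint from $\alpha$ once $z$ is forgotten.

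\begin{thm}\label{thm:structure}
For non-empty $\alpha$, the structure in Theorem \ref{thm:main} can be indexed by the subsurfaces of $S^z$ with admissible boundary, related by containment and disjointness. The hyperbolic space of $S^z$ itself is the graph $X_\alpha$ of admissible curves, with edges for disjointness, and it is a quasi-tree.
\end{thm}

That $X_\alpha$ is a quasi-tree is also due to Russell. He goes on to deduce consequences for acylindrical actions, stable subgroups, and the Morse boundary of $E_\alpha$, which we do not revisit.

\subsection{Relation to earlier work}

The proof in \cite{Rus} uses the combinatorial HHS theorem of Behrstock, Hagen, Martin, and Sisto \cite{BHMS}. Its hypotheses are checked first for an analogue of the pants graph, and then again for a blow-up that records Dehn twists. The main geometric step is to show that links in $X_\alpha$ are quasi-isometrically embedded in the complements of their saturations. This is done with a retraction that combines subsurface projection with closest point projections in several trees, one for each curve of $\alpha$.

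None of these steps appears here. We use a single tree for all of $\alpha$, each projection has a one-line definition, and annuli are treated like other subsurfaces. The new ingredient is Lemma \ref{lem:exit}, which extracts an estimate on subsurface projections from a bigon surgery. In place of \cite{BHMS} we use standard facts about curve complexes, listed in Theorem \ref{thm:MM}. No result of \cite{Rus} is assumed.

Several ideas are borrowed. The tree comes from Kent, Leininger, and Schleimer \cite{KLS09}. From \cite{Rus} we take the graph $X_\alpha$, the division of domains into two types, the use of surgery across $z$ to obtain subtrees and of closest point projections onto them, and the bottleneck argument for hyperbolicity. Attaching a subtree to each domain is also the basic device in the combination theorems of Behrstock, Hagen, and Sisto \cite[Section 8]{BHS19} and Berlai and Robbio \cite{BR20}, although we use neither theorem. The same tree has been used to study convex cocompactness \cite{LR} and, recently, extensions of parabolically geometrically finite groups \cite{DDLRS}.

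\subsection{Outline of the paper}

Section \ref{sec:background} states the definitions and the results that we quote, and Section \ref{sec:sketch} sketches the argument. Section \ref{sec:tree} contains the surgery. Section \ref{sec:spaces} defines the hyperbolic spaces and projections and proves the estimates we need. Section \ref{sec:HHG} checks the axioms.

\section{Background and notation}\label{sec:background}

\subsection{Curves and subsurfaces}\label{sec:surfaces}

Curves are essential, simple, and taken up to isotopy, with $z$ treated as a puncture. Multicurves may be empty. Two multicurves \emph{cross} if their intersection number is positive; otherwise their union is a multicurve. We write $\xi$ for the number of curves in a pants decomposition of $S^z$. Since $S$ is closed, forgetting $z$ gives a map $\Pi$ from curves on $S^z$ to curves on $S$.

For subsurfaces of $S^z$ we follow \cite[Section 2.1]{BKMM12}. They are non-empty, essential, and taken up to isotopy. They may be disconnected and may have annular components, but no component is a pair of pants and no two components are isotopic. The boundary $\partial U$ is a multicurve; for an annulus it is the core. A curve \emph{lies in} $U$ if it is non-peripheral in a non-annular component of $U$ or is the core of an annular one.

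We write $V\nest U$ if every curve in $V$ lies in $U$. We write $V\perp U$ if no curve in $V$ equals or crosses a curve in $U$. In both cases $\partial U$ and $\partial V$ do not cross. If $U$ and $V$ are neither nested nor orthogonal, we write $V\trans U$.

A multicurve $\sigma$ \emph{cuts} a connected subsurface $U$ if it crosses some curve in $U$. Equivalently, either $\sigma$ crosses $\partial U$, or $U$ is non-annular and a curve of $\sigma$ lies in $U$. If $U$ is connected and $V\propnest U$ or $V\trans U$, then $\partial V$ cuts $U$.

\subsection{Complexes of curves and subsurface projection}

For a connected subsurface $U$, let $\C(U)$ be its curve graph, with the usual conventions for annuli and for complexity one \cite{MM00}. A multicurve $\sigma$ that cuts $U$ has a non-empty subsurface projection $\pi_U(\sigma)\subseteq\C(U)$. For non-annular $U$, this consists of the curves of $\sigma$ that lie in $U$ together with, for each arc $b$ of $\sigma\cap U$, those boundary curves of a regular neighborhood of $b\cup\partial U$ that lie in $U$. It follows that, for non-annular $U$,
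\begin{equation}\label{eq:star}
\text{a curve that crosses some }c\in\pi_U(\sigma)\text{ must cross }\sigma\text{ or }\partial U.\tag{$\star$}
\end{equation}

Let $\M$ be the graph of complete clean markings of $S^z$ \cite{MM00}. It is connected and locally finite, and $\mcg(S;z)$ acts on it properly and cocompactly. A marking $\mu$ consists of a pants decomposition $\base(\mu)$ and a transversal to each base curve. If $U$ is the annulus about a base curve, then $\pi_U(\mu)$ is given by the transversal. Otherwise $\pi_U(\mu)=\pi_U(\base(\mu))$. Given a pants decomposition and a point in the annular graph of each of its curves, there is a marking with that base whose transversals are uniformly close to those points \cite[Lemma 2.4]{MM00}.

We write $d_{\C(U)}(\cdot,\cdot)$ for the diameter of the union of two projections to $\C(U)$.

\begin{thm}\label{thm:MM}
There is a constant $C$, depending only on $S$, such that the following hold for all connected subsurfaces $U,V$, multicurves $\sigma$, and markings $\mu,\nu$.
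\begin{enumerate}
\item\label{MM:hyp} \textup{\cite{MM99,MM00}} The graph $\C(U)$ is $C$-hyperbolic.
\item\label{MM:lip} \textup{\cite[Lemmas 2.3 and 2.5]{MM00}} We have $\diam\pi_U(\sigma)\le C$ whenever $\sigma$ cuts $U$, and $d_{\C(U)}(\mu,\nu)\le C\,d_\M(\mu,\nu)+C$.
\item\label{MM:comp} \textup{\cite[Lemma 2.12]{BKMM12}} If $V\nest U$ with $U$ non-annular, and $c\in\pi_U(\sigma)$ cuts $V$, then $\sigma$ cuts $V$ and $d_{\C(V)}(c,\sigma)\le C$.
\item\label{MM:bgi} \textup{\cite[Theorem 3.1]{MM00}} If $V\propnest U$ and every vertex of a geodesic $c_1,\dots,c_n$ in $\C(U)$ cuts $V$, then $d_{\C(V)}(c_1,c_n)\le C$.
\item\label{MM:beh} \textup{\cite[Theorem 4.3]{Beh06}} If $U\trans V$, then $\min\{d_{\C(U)}(\mu,\partial V),d_{\C(V)}(\mu,\partial U)\}\le C$.
\item\label{MM:uniq} \textup{\cite[Theorem 6.12]{MM00}} If $d_{\C(W)}(\mu,\nu)\le\kappa$ for every connected subsurface $W$, then $d_\M(\mu,\nu)$ is bounded in terms of $\kappa$ and $S$.
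\end{enumerate}
\end{thm}

\subsection{Hierarchically hyperbolic groups}

The following is \cite[Definition 1.1]{BHS19}, in the equivalent form given by \cite[Proposition 1.11]{BHS19}. We write $d_U(\cdot,\cdot)$ for the diameter of the union of two subsets of $\HH(U)$, omitting $\tau_U$ from the notation. All the subsets involved are uniformly bounded, so using minimum distance would only change the constants.

\begin{defn}\label{defn:HHS}
A \emph{hierarchically hyperbolic structure} on a geodesic space $\X$ consists of a constant $K$, a set $\Dom$, and $K$-hyperbolic spaces $\HH(U)$ for $U\in\Dom$, subject to the following axioms.
\begin{enumerate}
\item \emph{Projections.} There are $(K,K)$-coarsely Lipschitz, $K$-coarsely surjective maps $\tau_U$ from $\X$ to the non-empty subsets of $\HH(U)$ of diameter at most $K$.
\item \emph{Relations.} The set $\Dom$ has a partial order $\nest$ with a unique maximal element and with chains of length at most $K$. It has a symmetric relation $\perp$, holding only between incomparable elements, such that $V\nest U$ and $U\perp W$ imply $V\perp W$. For the remaining incomparable pairs we write $V\trans U$. If $V\propnest U$ or $V\trans U$, there is a non-empty set $\rho^V_U\subseteq\HH(U)$ of diameter at most $K$.
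\item \emph{Containers.} If $V\nest U$, then the elements nested in $U$ and orthogonal to $V$, if there are any, are all nested in a single $Q\propnest U$.
\item \emph{Consistency.} If $U\trans V$, then $\min\{d_U(x,\rho^V_U),d_V(x,\rho^U_V)\}\le K$ for all $x\in\X$. If $V\nest W$ and both $\rho^V_U$ and $\rho^W_U$ are defined, then $d_U(\rho^V_U,\rho^W_U)\le K$.
\item \emph{Bounded geodesic image.} If $V\propnest U$ and $d_V(x,y)>K$, then every geodesic from $\tau_U(x)$ to $\tau_U(y)$ passes within $K$ of $\rho^V_U$.
\item \emph{Large links.} Given $U$, $x$, and $y$, put $N=Kd_U(x,y)+K$. There are at most $N$ elements $U_i\propnest U$, each with $d_U(x,\rho^{U_i}_U)\le N$, such that every $V\propnest U$ with $d_V(x,y)>K$ is nested in some $U_i$.
\item \emph{Partial realization.} Given pairwise orthogonal $V_j$ and points $q_j\in\HH(V_j)$, there is $x\in\X$ such that, for all $j$, we have $d_{V_j}(x,q_j)\le K$, and $d_U(x,\rho^{V_j}_U)\le K$ whenever $\rho^{V_j}_U$ is defined.
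\item \emph{Uniqueness.} If $d_U(x,y)\le\kappa$ for all $U$, then $d_\X(x,y)$ is bounded in terms of $\kappa$.
\end{enumerate}
A finitely generated group is a \emph{hierarchically hyperbolic group} if its Cayley graph has such a structure that is equivariant in the following sense. The group acts on $\Dom$ with finitely many orbits, preserving the relations. Each element $g$ induces isometries $g\colon\HH(U)\to\HH(gU)$, compatibly with composition, such that $\tau_{gU}(gx)=g\tau_U(x)$ and $\rho^{gV}_{gU}=g\rho^V_U$.
\end{defn}

\section{A sketch of the proof}\label{sec:sketch}

The ways of drawing $\alpha$ on $S^z$, which we call \emph{lifts}, are the vertices of a tree $T$. An element of $E_\alpha$ is coarsely the same thing as a lift together with a marking that contains it. Each subsurface $U$ with admissible boundary determines a subtree $T_U$, made of the lifts that do not cross $\partial U$.

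Suppose $U$ is connected. If some lift does not cut $U$, we keep the curve graph of $U$ and the usual subsurface projection. Otherwise we keep only the admissible curves in $U$, and we project by moving the lift to the closest point of $T_U$. In both cases,
\begin{center}
\emph{the projection to $U$ is coarsely constant on each component of $T-T_U$.}
\end{center}
In the second case this holds by definition. In the first it holds because an innermost bigon around $z$ always points along the geodesic in $T$. Consistency, bounded geodesic image, and large links then come down to asking whether a path in $T$ meets a subtree. For uniqueness, an induction on the number of curves in a multicurve bounds the distance in $T$, after which the distance formula for $\M$ applies.

\section{The tree of lifts}\label{sec:tree}

Fix the multicurve $\alpha$ on $S$. If $\alpha$ is empty, then $E_\alpha=\mcg(S;z)$ and Theorem \ref{thm:main} is \cite[Theorem 11.1]{BHS19}, so we assume that $\alpha$ is non-empty.

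\begin{defn}
A \emph{lift} is a multicurve on $S^z$ that $\Pi$ maps bijectively onto $\alpha$. Let $T$ be the graph whose vertices are the lifts, with an edge between distinct lifts that do not cross. For a multicurve $\sigma$ on $S^z$:
\begin{itemize}
\item $\sigma$ is \emph{admissible} if no curve of $\Pi(\sigma)$ crosses $\alpha$;
\item $T_\sigma$ is the subgraph of $T$ spanned by the lifts that do not cross $\sigma$;
\item $Z_\sigma$ is the component of $S^z-\sigma$ that contains $z$.
\end{itemize}
\end{defn}

A multicurve on $S^z$ has at most one pair of curves with the same image under $\Pi$, and such a pair bounds an annulus containing $z$ \cite[Lemma 2.1]{KLS09}. Hence a neighbor $u'$ of a lift $u$ has exactly one curve that is not in $u$. We denote this curve by $u'-u$; it lies in $Z_u$. It also follows that $T$ is the fiber, over an interior point of the simplex $\alpha$, of the map that $\Pi$ induces on curve complexes. Kent, Leininger, and Schleimer identified this fiber.

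\begin{thm}[{\cite[Theorem 7.1]{KLS09}}]
The graph $T$ is a tree, namely the Bass--Serre tree of the splitting of $\pi_1(S)$ along $\alpha$.
\end{thm}

We write $[u,v]$ for the geodesic in $T$ from $u$ to $v$.

\begin{lem}\label{lem:surgery}
Let $u$ be a lift that crosses an admissible multicurve $\sigma$. Then $u$ crosses $\partial Z_\sigma$, and $u$ has a neighbor $u'$ with $i(u',\sigma)<i(u,\sigma)$ and $u'-u\in\pi_{Z_u}(\sigma)$.
\end{lem}

\begin{proof}
Realize $u$ and $\sigma$ by geodesics in a complete hyperbolic metric on $S-\{z\}$. Since $\sigma$ is admissible, the bigon criterion gives a bigon between them in $S$. An innermost bigon $D$ has interior disjoint from $u\cup\sigma$, because all the curves are essential in $S$. Geodesics form no bigons in $S-\{z\}$, so $D$ contains $z$. Its interior is therefore contained in both $Z_u$ and $Z_\sigma$. Let $b$ be the side of $D$ on $\sigma$, and let $a$ be the curve of $u$ that contains the other side. Then $b\subseteq\partial Z_\sigma$, which proves the first claim.

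Push $a$ across $D$ to get a curve $a'$. Replacing $a$ by $a'$ gives a lift $u'$ that does not cross $u$ and satisfies $i(u',\sigma)\le i(u,\sigma)-2$. So $u'$ is a neighbor of $u$. Finally, $b$ is an arc of $\sigma\cap Z_u$ and $a'$ is a boundary curve of a regular neighborhood of $a\cup b$, so $a'\in\pi_{Z_u}(\sigma)$.
\end{proof}

The next lemma is the key to the proof.

\begin{lem}\label{lem:exit}
Let $u\ne v$ be lifts, and let $u'$ be the neighbor of $u$ on $[u,v]$. If a connected subsurface $V$ is cut by $u'$ but not by $u$, then $v$ cuts $V$ and $d_{\C(V)}(u',v)\le C$.
\end{lem}

\begin{proof}
We may assume $v\ne u'$, so that $u$ crosses $v$. Starting at $u$, apply Lemma \ref{lem:surgery} repeatedly with $\sigma=v$, until we reach $v$ or one of its neighbors, and then finish at $v$. The intersection number with $v$ drops at each surgery, so this path repeats no vertex. As $T$ is a tree, the path is $[u,v]$. Thus the first surgery produces $u'$, and the curve $a'=u'-u$ belongs to $\pi_{Z_u}(v)$.

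Since $u$ does not cut $V$, the only curve of $u'$ that cuts $V$ is $a'$. As $a'$ lies in $Z_u$ and $V$ is connected and not cut by $u$, we get $V\nest Z_u$. Now apply Theorem \ref{thm:MM}(\ref{MM:comp}).
\end{proof}

\begin{cor}\label{cor:subtree}
A multicurve $\sigma$ is admissible if and only if $T_\sigma$ is non-empty. In that case $T_\sigma$ is a subtree of $T$, and $T_\sigma=T_{\partial Z_\sigma}$.
\end{cor}

\begin{proof}
A multicurve that does not cross some lift is clearly admissible. If $\sigma$ is admissible, then repeated surgery carries any lift into $T_\sigma$, and the first claim of Lemma \ref{lem:surgery} gives $T_\sigma=T_{\partial Z_\sigma}$. Let $u\neq v$ be vertices of $T_\sigma$. Lemma \ref{lem:exit}, applied to the annuli about the curves of $\sigma$, shows that the neighbor of $u$ on $[u,v]$ is in $T_\sigma$. By induction, $[u,v]\subseteq T_\sigma$.
\end{proof}

In particular, if $\sigma$ and $\sigma'$ are admissible and do not cross, then $T_\sigma\cap T_{\sigma'}=T_{\sigma\cup\sigma'}$ is non-empty. We use this without further comment.

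\section{Hyperbolic spaces and projections}\label{sec:spaces}

\subsection{Definition of the hyperbolic spaces}

\begin{defn}
A \emph{domain} is a subsurface $U$ of $S^z$ with admissible boundary, and $\Dom$ is the set of domains. Write $T_U=T_{\partial U}$, and let $p_U\colon T\to T_U$ be the closest point projection. A connected domain has \emph{surface type} if some lift does not cut it, and \emph{tree type} otherwise.
\begin{itemize}
\item If $U$ has surface type, let $\HH(U)=\C(U)$.
\item If $U$ has tree type, let $\HH(U)$ be the graph of admissible curves that lie in $U$, with an edge between distinct curves that do not cross.
\item If $U$ is disconnected, let $\HH(U)$ be a point.
\end{itemize}
\end{defn}

If some lift does not cut a connected subsurface $U$, then $\partial U$ and all the curves in $U$ are admissible. So $U$ is a domain of surface type, as is every connected $V\nest U$. If $U$ has tree type, then each lift in $T_U$ cuts $U$ without crossing $\partial U$. So $U$ is not an annulus, and \emph{each lift in $T_U$ has a curve that lies in $U$}.

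\begin{lem}\label{lem:hyp}
Let $U$ have tree type. For each vertex $c$ of $\HH(U)$, put $A(c)=T_c\cap T_U$.
\begin{enumerate}
\item The union of the sets $A(c)$ along any path in $\HH(U)$ is a subtree of $T$.
\item If $A(c)$ meets $A(c')$, then $c$ and $c'$ are at distance at most $2$ in $\HH(U)$.
\item The graph $\HH(U)$ is connected, uniformly hyperbolic, and a quasi-tree.
\end{enumerate}
\end{lem}

\begin{proof}
Each $A(c)$ is a non-empty subtree, and $A(c)$ meets $A(c')$ when $c$ and $c'$ do not cross. This gives (1). For (2), take a lift in $A(c)\cap A(c')$. Any of its curves that lies in $U$ is within $1$ of both $c$ and $c'$.

To connect $c$ to $c'$, follow a path in $T_U$ from $A(c)$ to $A(c')$, and choose from each lift a curve that lies in $U$. Now let $c_1,\dots,c_n$ be a geodesic in $\HH(U)$, and let $\eta$ be any path with the same endpoints. For $1<i<n-1$, the subtrees $\bigcup_{j<i}A(c_j)$ and $\bigcup_{j>i+1}A(c_j)$ are disjoint by (2). The subtrees $A(c_i)\cup A(c_{i+1})$ and $\bigcup_{c\in\eta}A(c)$ each meet both of them, so each contains the segment of $T$ that joins them. By (2), $\eta$ passes within $2$ of $c_i$ or $c_{i+1}$. Thus every vertex of the geodesic is within $3$ of $\eta$.

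Taking $\eta$ to be the other two sides of a geodesic triangle proves hyperbolicity. The same estimate verifies Manning's criterion for a quasi-tree \cite{Man05}, which asks that every path between two points pass uniformly close to a midpoint of them.
\end{proof}

\subsection{Definition of the projections}

Let $\PP$ be the set of pairs $(v,\mu)$ in which $v$ is a lift and $\mu$ is a marking with $v\subseteq\base(\mu)$. Give $\PP$ the metric induced from $T\times\M$.

\begin{defn}
Let $U$ be a connected domain, let $\sigma$ be an admissible multicurve that cuts $U$, and let $x=(v,\mu)\in\PP$.
\begin{itemize}
\item If $U$ has surface type, put $\tau_U(\sigma)=\pi_U(\sigma)$ and $\tau_U(x)=\pi_U(\mu)$.
\item If $U$ has tree type, let $\tau_U(\sigma)$ be the set of curves that lie in $U$ and belong to some lift in $p_U(T_\sigma)$. Put $\tau_U(x)=\tau_U(v)$.
\end{itemize}
For a domain $V$ with $V\propnest U$ or $V\trans U$, put $\rho^V_U=\tau_U(\partial V)$. If instead $U$ is disconnected, let every $\tau_U(x)$ and $\rho^V_U$ be the point $\HH(U)$.
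\end{defn}

Since $v\in T_v$, in tree type the set $\tau_U(v)$ contains the curves of $p_U(v)$ that lie in $U$. We write $x\approx_U y$ if $d_U(x,y)$ is bounded by a constant that depends only on $S$ and $\alpha$, and likewise for multicurves.

\begin{lem}\label{lem:lip}
Let $U$ be a connected domain, and let $\sigma,\sigma'$ be admissible multicurves that cut $U$.
\begin{enumerate}
\item If $\sigma$ and $\sigma'$ do not cross, then $\sigma\approx_U\sigma'$.
\item If $x=(v,\mu)\in\PP$ and $\sigma\subseteq\base(\mu)$, then $x\approx_U\sigma$.
\item If $U$ is non-annular, then each vertex $c$ of $\HH(U)$ is within $1$ of every point of $\tau_U(c)$.
\item The map $\tau_U$ is uniformly coarsely Lipschitz on $\PP$.
\end{enumerate}
\end{lem}

\begin{proof}
In surface type these follow from the definitions and Theorem \ref{thm:MM}(\ref{MM:lip}). Let $U$ have tree type. If $T_\sigma$ misses $T_U$, then $p_U(T_\sigma)$ is a single lift, so $\tau_U(\sigma)$ has diameter at most $1$. Otherwise $p_U(T_\sigma)=T_\sigma\cap T_U$. Choose $c\in\pi_U(\sigma)$. By \eqref{eq:star}, no lift in $T_\sigma\cap T_U$ crosses $c$. So $c$ is admissible and is within $1$ of every point of $\tau_U(\sigma)$. This proves (3), and shows that $\diam\tau_U(\sigma)\le2$ in all cases.

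For (1), note that $\tau_U(\sigma)$ and $\tau_U(\sigma')$ both contain $\tau_U(\sigma\cup\sigma')$. Every lift cuts $U$, so (2) follows by applying (1) to $\sigma$ and $v$, and (4) by applying (1) to adjacent lifts.
\end{proof}

\begin{lem}[Branch lemma]\label{lem:branch}
Let $V$ be a connected domain. If $[v,w]$ misses $T_V$, then $v$ and $w$ cut $V$, and $v\approx_V w$.
\end{lem}

\begin{proof}
Every lift on $[v,w]$ crosses $\partial V$ and so cuts $V$. In tree type, $p_V(v)=p_V(w)$, so the bounded sets $\tau_V(v)$ and $\tau_V(w)$ intersect. In surface type, follow the shortest path to $[v,w]$ from a lift that does not cut $V$. Let $u$ be the last vertex of this path that does not cut $V$, and let $u'$ be the next vertex. Then $u'$ lies on both $[u,v]$ and $[u,w]$, so Lemma \ref{lem:exit} gives $v\approx_V u'\approx_V w$.
\end{proof}

\subsection{Two estimates}

The first estimate gives both bounded geodesic image and large links.

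\begin{prop}\label{prop:geodesic}
Let $U$ be a connected non-annular domain, and let $x=(v,\mu)$ and $y=(w,\nu)$ be points of $\PP$. There are a geodesic $c_1,\dots,c_n$ in $\HH(U)$ from $\tau_U(x)$ to $\tau_U(y)$, and vertices $c_0$ and $c_{n+1}$ within $1$ of $c_1$ and $c_n$ respectively, with the following property. If a connected domain $V\propnest U$ is cut by each of $c_0,\dots,c_{n+1}$, then $x\approx_V y$.
\end{prop}

\begin{proof}
If $U$ has surface type, take any such geodesic, with $c_0=c_1$ and $c_{n+1}=c_n$. Then $V$ has surface type, and Theorem \ref{thm:MM}(\ref{MM:comp}) and (\ref{MM:bgi}) give $x\approx_V c_1\approx_V c_n\approx_V y$.

Let $U$ have tree type. Take a geodesic from a curve $c_1$ of $p_U(v)$ to a curve $c_n$ of $p_U(w)$. We prove the same three estimates.

\textbf{The ends.} If $v\in T_U$, put $c_0=c_1$. This is a base curve of $\mu$, so $x\approx_V c_1$ whenever it cuts $V$.

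Otherwise let $u=p_U(v)$, and let $u'$ be the neighbor of $u$ on $[u,v]$. Some curve $a$ of $u'$ crosses $\partial U$. Choose $c_0\in\pi_U(a)$. The lift $u$ crosses neither $a$ nor $\partial U$, so by \eqref{eq:star} it does not cross $c_0$. Hence $c_0$ is a vertex of $\HH(U)$ within $1$ of $c_1$.

Suppose that $c_0$ and $c_1$ cut $V$. By \eqref{eq:star}, a curve in $V$ that crosses $c_0$ also crosses $a$, so $a$ cuts $V$. Since $a$ crosses $\partial U$, it does not lie in $V$, and so it crosses $\partial V$. Thus $u'\notin T_V$. The subtree $T_V$ meets $T_U$, and every path from $[v,u']$ to $T_U$ passes through $u'$, so $T_V$ misses $[v,u']$. Lemmas \ref{lem:lip} and \ref{lem:branch} now give
\[x\approx_V v\approx_V u'\approx_V c_1.\]
Choosing $c_{n+1}$ in the same way gives $y\approx_V c_n$.

\textbf{The middle.} Suppose that $c_1,\dots,c_n$ all cut $V$. Let $I$ be the set of $i\in\{1,\dots,n\}$ such that $A(c_i)$ meets $T_V$. Since $V\propnest U$, some curve $b$ of $\partial V$ lies in $U$. For $i\in I$ the set $A(c_i)$ meets $A(b)$, so $c_i$ is within $2$ of $b$ by Lemma \ref{lem:hyp}. Hence any two elements of $I$ differ by at most $4$.

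If none of $i,\dots,j$ is in $I$, then $A(c_i)\cup\dots\cup A(c_j)$ is a subtree that misses $T_V$. For lifts $s\in A(c_i)$ and $t\in A(c_j)$, Lemmas \ref{lem:lip} and \ref{lem:branch} give $c_i\approx_V s\approx_V t\approx_V c_j$. The geodesic consists of at most two such stretches and at most six further edges, and $c_i\approx_V c_{i+1}$ across each edge. Therefore $c_1\approx_V c_n$.
\end{proof}

The second estimate gives uniqueness.

\begin{prop}\label{prop:distance}
Let $v,w$ be lifts with $d_U(v,w)\le\kappa$ for every domain $U$ of tree type. Then $d_T(v,w)\le3(\kappa+1)^\xi$.
\end{prop}

\begin{proof}
We show that, for each admissible multicurve $\sigma$, the segment $[v,w]\cap T_\sigma$ has at most $3(\kappa+1)^{\xi-|\sigma|}$ vertices. The proposition is the case $\sigma=\emptyset$. We use downward induction on $|\sigma|$, and write $Z=Z_\sigma$.

Suppose first that $Z$ is a pair of pants, as happens when $|\sigma|=\xi$, or that $Z$ has surface type. Then some lift $u$ can be isotoped off $Z$; for a pair of pants, any $u\in T_\sigma$ will do. So $Z=Z_{\partial Z\cup u}$, and Corollary \ref{cor:subtree} gives
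\[T_\sigma=T_{\partial Z}=T_{\partial Z\cup u}\subseteq T_u.\]
The vertices of $T_u$ are $u$ and its neighbors, and at most three of these lie on $[v,w]$.

Otherwise $Z$ has tree type. Join a curve of $p_Z(v)$ to a curve of $p_Z(w)$ by a geodesic $c_1,\dots,c_n$ in $\HH(Z)$, so that $n\le\kappa+1$. By Lemma \ref{lem:hyp}, the sets $T_{c_i}$ cover $[p_Z(v),p_Z(w)]$, which contains $[v,w]\cap T_Z$. Since $T_\sigma\subseteq T_Z$, the $n$ subtrees $T_{\sigma\cup c_i}$ cover $[v,w]\cap T_\sigma$. Each $\sigma\cup c_i$ is an admissible multicurve with $|\sigma|+1$ curves, so the induction hypothesis finishes the proof.
\end{proof}

\section{$E_\alpha$ is an HHG}\label{sec:HHG}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:structure}]
We first describe the action and then check the axioms of Definition \ref{defn:HHS}.

\textbf{The action.} The group $E_\alpha$ is finitely generated because $\pi_1(S)$ and $G_\alpha$ are. It permutes the lifts and the admissible curves, so it acts on $T$, $\PP$, and $\Dom$. All the definitions in Section \ref{sec:spaces} are equivariant.

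Conversely, any element of $\mcg(S;z)$ that carries some lift to a lift belongs to $E_\alpha$. Now $\mcg(S;z)$ has finitely many orbits of pairs $(\beta,\mu)$ with $\mu$ a marking and $\beta\subseteq\base(\mu)$. It also has finitely many orbits of pairs $(\beta,U)$ with $U$ a subsurface and $\beta$ a multicurve that does not cross $\partial U$. Taking $\beta$ to be a lift shows that $E_\alpha$ has finitely many orbits on $\PP$ and, since each $T_U$ is non-empty, on $\Dom$.

Fix $x_0=(v_0,\mu_0)\in\PP$ and a finite generating set for $E_\alpha$. Put $\tau_U(g)=\tau_U(gx_0)$, and send each open edge of the Cayley graph to the union of the images of its endpoints. The orbit map $g\mapsto gx_0$ is Lipschitz and coarsely onto $\PP$. By Lemma \ref{lem:lip}(4), we may therefore work with points of $\PP$ in checking axioms (1)--(7). The constant $K$ is chosen to exceed the finitely many bounds that appear below.

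\textbf{Projections and relations.} The spaces $\HH(U)$ are uniformly hyperbolic by Theorem \ref{thm:MM}(\ref{MM:hyp}) and Lemma \ref{lem:hyp}. By Lemma \ref{lem:lip}, the maps $\tau_U$ are uniformly coarsely Lipschitz, and the sets $\tau_U(x)$ and $\rho^V_U$ are uniformly bounded. Coarse surjectivity is a case of partial realization, proved below. The relations are those of Section \ref{sec:surfaces}. Their required properties hold for all subsurfaces, and $S^z$ is the maximal domain.

\textbf{Containers.} Let $V\nest U$. The curves in $U$ that neither equal nor cross a curve in $V$, if there are any, fill a subsurface $Q\nest U$ with $Q\perp V$ and $\partial Q\subseteq\partial U\cup\partial V$. So $Q$ is a domain, $Q\ne U$, and $Q$ is the required container.

\textbf{Consistency.} Let $U\trans V$ and $x=(v,\mu)$. If either domain is disconnected, there is nothing to prove. If both have surface type, use Theorem \ref{thm:MM}(\ref{MM:beh}). So assume that $U$ has tree type and $V$ is connected, and put $u=p_U(v)$. If $[v,u]$ meets $T_V$, then $u\in p_U(T_V)$. In that case $\tau_U(x)$ meets $\tau_U(\partial V)$, so $x\approx_U\partial V$. If $[v,u]$ misses $T_V$, then Lemmas \ref{lem:lip} and \ref{lem:branch} give
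\[x\approx_V v\approx_V u\approx_V\partial U.\]
The second part of the axiom follows from Lemma \ref{lem:lip}(1), because the boundaries of nested domains do not cross.

\textbf{Bounded geodesic image and large links.} Only connected domains $V$ can have $d_V(x,y)>K$. If $U$ is disconnected, the first axiom is trivial, and for the second we take the $U_i$ to be the components of $U$. If $U$ is an annulus, nothing is properly nested in it.

Otherwise take $c_0,\dots,c_{n+1}$ from Proposition \ref{prop:geodesic}. If $V\propnest U$ and $d_V(x,y)>K$, then some $c_i$ does not cut $V$. This $c_i$ does not cross $\partial V$, so it is uniformly close to $\rho^V_U$ by Lemma \ref{lem:lip}(1) and (3). By hyperbolicity, $c_i$ is also uniformly close to every geodesic from $\tau_U(x)$ to $\tau_U(y)$. This proves bounded geodesic image.

For large links, let $U_i$ consist of the annulus about $c_i$ and the components of $U-c_i$ that are not pairs of pants. Since $\partial U_i\subseteq\partial U\cup c_i$, this is a domain properly nested in $U$. Every connected $V\nest U$ that $c_i$ does not cut is nested in $U_i$. There are at most $d_U(x,y)+3$ of these domains. Finally, $\rho^{U_i}_U$ is uniformly close to $c_i$, which is within $d_U(x,y)+1$ of $\tau_U(x)$.

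\textbf{Partial realization.} We may assume that the $q_j$ are vertices. Let $\sigma$ be the union of all the $\partial V_j$ and of the curves $q_j$ for which $V_j$ is connected and non-annular. This is an admissible multicurve, so there is a lift $v\in T_\sigma$. Choose a marking $\mu$ whose base contains $\sigma\cup v$ and whose transversal in each annulus $V_j$ is uniformly close to $q_j$. By Lemma \ref{lem:lip}(2) and (3), the point $(v,\mu)\in\PP$ has the required projections.

\textbf{Uniqueness.} Let $g,h\in E_\alpha$ satisfy $d_U(g,h)\le\kappa$ for all domains $U$. Write $gx_0=(v,\mu)$ and $hx_0=(w,\nu)$. Proposition \ref{prop:distance} bounds $d_T(v,w)$ in terms of $\kappa$.

Let $W$ be any connected subsurface of $S^z$. If some lift does not cut $W$, then $W$ is a domain of surface type and $d_{\C(W)}(\mu,\nu)\le\kappa$. Otherwise every lift on $[v,w]$ cuts $W$. Consecutive lifts do not cross, so Theorem \ref{thm:MM}(\ref{MM:lip}) gives
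\[d_{\C(W)}(\mu,\nu)\le C\,(d_T(v,w)+2).\]
By Theorem \ref{thm:MM}(\ref{MM:uniq}), the distance $d_\M(\mu_0,g^{-1}h\mu_0)=d_\M(\mu,\nu)$ is bounded in terms of $\kappa$. The action on $\M$ is proper, so $g^{-1}h$ lies in a finite set determined by $\kappa$. This bounds the distance from $g$ to $h$ in $E_\alpha$.

All the axioms hold, which proves Theorem \ref{thm:main}. The domain $S^z$ has tree type, so $\HH(S^z)=X_\alpha$ is a quasi-tree by Lemma \ref{lem:hyp}. This proves Theorem \ref{thm:structure}.
\end{proof}

\begin{thebibliography}{BKMM12}

\bibitem[Beh06]{Beh06}
J.~Behrstock. Asymptotic geometry of the mapping class group and Teichm\"uller space. \emph{Geom. Topol.}, 10:1523--1578, 2006.

\bibitem[BHMS]{BHMS}
J.~Behrstock, M.~Hagen, A.~Martin, and A.~Sisto. A combinatorial take on hierarchical hyperbolicity and applications to quotients of mapping class groups. arXiv:2005.00567.

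\bibitem[BHS17]{BHS17}
J.~Behrstock, M.~Hagen, and A.~Sisto. Hierarchically hyperbolic spaces I: curve complexes for cubical groups. \emph{Geom. Topol.}, 21(3):1731--1804, 2017.

\bibitem[BHS19]{BHS19}
J.~Behrstock, M.~Hagen, and A.~Sisto. Hierarchically hyperbolic spaces II: combination theorems and the distance formula. \emph{Pacific J. Math.}, 299:257--338, 2019.

\bibitem[BKMM12]{BKMM12}
J.~Behrstock, B.~Kleiner, Y.~Minsky, and L.~Mosher. Geometry and rigidity of mapping class groups. \emph{Geom. Topol.}, 16(2):781--888, 2012. Numbering as in arXiv:0801.2006.

\bibitem[BR20]{BR20}
F.~Berlai and B.~Robbio. A refined combination theorem for hierarchically hyperbolic groups. \emph{Groups Geom. Dyn.}, 14(4):1127--1203, 2020.

\bibitem[DDLRS]{DDLRS}
S.~Dowdall, M.~G. Durham, C.~J. Leininger, J.~Russell, and A.~Sisto. Hierarchically hyperbolic surface-by-surface groups. arXiv:2609.40240.

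\bibitem[DDLS]{DDLS}
S.~Dowdall, M.~G. Durham, C.~J. Leininger, and A.~Sisto. Extensions of Veech groups II: hierarchical hyperbolicity and quasi-isometric rigidity. arXiv:2111.00685.

\bibitem[FM02]{FM02}
B.~Farb and L.~Mosher. Convex cocompact subgroups of mapping class groups. \emph{Geom. Topol.}, 6:91--152, 2002.

\bibitem[Ham]{Ham}
U.~Hamenst\"adt. Word hyperbolic extensions of surface groups. arXiv:math/0505244.

\bibitem[KLS09]{KLS09}
A.~E. Kent, C.~J. Leininger, and S.~Schleimer. Trees and mapping class groups. \emph{J. Reine Angew. Math.}, 637:1--21, 2009.

\bibitem[LR]{LR}
C.~J. Leininger and J.~Russell. Pseudo-Anosov subgroups of general fibered 3-manifold groups. arXiv:2204.04111.

\bibitem[Man05]{Man05}
J.~F. Manning. Geometry of pseudocharacters. \emph{Geom. Topol.}, 9:1147--1185, 2005.

\bibitem[MM99]{MM99}
H.~A. Masur and Y.~N. Minsky. Geometry of the complex of curves I: hyperbolicity. \emph{Invent. Math.}, 138(1):103--149, 1999.

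\bibitem[MM00]{MM00}
H.~A. Masur and Y.~N. Minsky. Geometry of the complex of curves II: hierarchical structure. \emph{Geom. Funct. Anal.}, 10(4):902--974, 2000.

\bibitem[Rus]{Rus}
J.~Russell. Extensions of multicurve stabilizers are hierarchically hyperbolic. arXiv:2107.14116.

\end{thebibliography}
\end{document}
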